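\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{One random shift rules out\\
$o(\sqrt{\log n})$-competitive matching on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent A binary counter started at a random value yields a short proof of the lower bound of Peserico and Scquizzato for online matching on the line, with a better constant: on $n=2^i-1$ servers, no randomized algorithm has competitive ratio below $\sqrt{\log_2(n\!+\!1)}/9$.
\end{abstract}

\section{Matching on the line, and its known bounds}
An instance of \emph{online metric matching}~\cite{KP93,KMV94} on the line consists of $n$ \emph{servers}, at points known from the start, and $n$ \emph{requests}, at points revealed one at a time. An algorithm must permanently assign each request to a \emph{free} (still unassigned) server before seeing the next, and pays the distance between the two. It is \emph{$c$-competitive} if on every instance its expected total cost is at most $c$ times the \emph{offline} cost, that of the cheapest perfect matching. The instance does not depend on the algorithm's coin tosses.

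On the side of upper bounds, a ratio of $O(\log n)$ was attained first by a randomized algorithm~\cite{GL12} and then by a deterministic one~\cite{R18}.

On the side of lower bounds, the record was long $9.001$, for deterministic algorithms~\cite{FHK05}. Peserico and Scquizzato~\cite{PS} raised it to $\Omega(\sqrt{\log n})$, even for randomized ones. For $n=2^i-1$ their preprint states the bound $\sqrt{\log_2(n\!+\!1)}/12$; the published versions have $15$ in place of $12$. A preprint of Wang~\cite{W21} claims $\Omega(\log n)$ through a more elaborate version of their construction. We make no use of that claim, and recent accounts~\cite{H26,SV26} still report $\Omega(\sqrt{\log n})$.

We owe to~\cite{PS} our overall plan: evenly spaced servers, rounds that halve in size, a variance bound on the offline cost, and an $\Omega(n)$ contribution to the online cost for each round. There, all requests are drawn independently, one from each dyadic subinterval. Here a single random integer determines them all, and each round \emph{repeats every other request of the previous one}. This change, new as far as we know, simplifies both halves of the proof. Offline, an exact formula replaces the estimates on the position of the $\ell^{th}$ leftmost request. Online, the partition into segments and its convexity estimate give way to the fact that one server cannot be close to two distant sets. And since there are only $n+1$ request sequences, all integral, nothing needs to be discretized.

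\section{An $\Omega(\sqrt{\log n})$ bound from one random shift}
Let $n=2^i-1$ with $i\geq 1$, and put the servers at $1,\dots,n$. Draw $u$ uniformly from $\{0,\dots,n\}$ and define
\[
P_r=\{x\in\mathbb Z:\ 2^r \text{ divides } u+x\},
\qquad\text{so that}\quad \mathbb Z=P_0\supset P_1\supset\dots\supset P_i .
\]
In round $r=1,\dots,i$ request, from left to right, the $2^{i-r}$ points of $P_r$ in $[1,n\!+\!1]$. This makes $n$ requests in all. For example, if $n=7$ and $u=3$ the three rounds are $(1,3,5,7)$, $(1,5)$ and $(5)$.

Lemma~\ref{lem:off} bounds the offline cost by reading the surplus of requests over servers off the binary counter $u,u+1,\dots$; the identity behind it is the classical one giving Legendre's formula for the power of $2$ in a factorial. Lemma~\ref{lem:on} bounds the online cost by charging the free servers that end up far from all remaining requests. Averaging over $u$, as in Yao's principle~\cite{Y77}, gives the theorem.

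\begin{lemma}
\label{lem:off}
The expected offline cost is at most $n(\sqrt i+1)$.
\end{lemma}
\begin{proof}
Write $b(y)$ for the number of ones in the binary expansion of $y$. A point $x\in\{1,\dots,n\}$ is requested once for each trailing zero of $u+x$ (there are at most $i$, as $0<u+x<2^{i+1}$). Incrementing $u+x-1$ clears that many bits and sets one, so $x$ is requested $1+b(u+x-1)-b(u+x)$ times. By telescoping, $[1,x]$ holds $x+b(u)-b(u+x)$ requests, against $x$ servers. Match requests to servers in left-to-right order. The number of pairs straddling the unit gap $(x,x+1)$ is the absolute difference of these two counts, so this matching costs
\[
\sum_{x=1}^{n}\bigl|b(u+x)-b(u)\bigr| .
\]
Fix $x$ and let $v=(u+x)\bmod 2^i$. Since $b(u+x)-b(v)\in\{0,1\}$, the $x^{th}$ term is at most $|b(u)-i/2|+|b(v)-i/2|+1$. Each of $u$ and $v$ is a uniform $i$-bit number, so each of $b(u)$ and $b(v)$ has mean $i/2$ and standard deviation $\sqrt i/2$. Mean absolute deviation never exceeds standard deviation; hence the term has expectation at most $\sqrt i+1$.
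\end{proof}

\begin{lemma}
\label{lem:on}
The expected cost of every randomized online algorithm exceeds $n(i-1)/8$.
\end{lemma}
\begin{proof}
At the start of each round $r$, charge $2^{r-3}$ to every free server at distance at least $2^{r-2}$ from $P_r$. A server last charged in round $r$ is eventually matched to a point of $P_r$, which contains all remaining requests. That match costs at least $2^{r-2}>\sum_{q=1}^{r}2^{q-3}$, and so covers all charges to the server. Thus the algorithm's cost is at least the total charge.

Now condition on the algorithm's coin tosses and on $u\bmod 2^{r-1}$. This fixes all rounds before the $r^{th}$, and with them the $2^{i-r+1}-1$ servers still free. It also fixes $P_{r-1}$, which is the union of two residue classes modulo $2^r$ at distance $2^{r-1}$ from each other. By the triangle inequality, every server is at distance at least $2^{r-2}$ from one of the two. The next bit of $u$, a fair coin, decides which of them is $P_r$; so each free server is charged with probability at least $1/2$. The expected total charge is therefore at least
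\[
\sum_{r=1}^{i}\frac{2^{i-r+1}-1}{2}\cdot 2^{r-3}
=\frac{i(n+1)-n}{8}>\frac{n(i-1)}{8}. \qedhere
\]
\end{proof}

It only remains to compare the two bounds.

\begin{theorem}
If a randomized online algorithm for matching on the line is $c$-competitive on $n=2^i-1$ servers, then $c\geq\sqrt{\log_2(n\!+\!1)}/9$.
\end{theorem}
\begin{proof}
For each $u$ the algorithm's expected cost is at most $c$ times the offline cost. Averaging over $u$ and applying the lemmas yields $n(i-1)/8\leq c\,n(\sqrt i+1)$, that is, $\sqrt i-1\leq 8c$. No algorithm beats the offline cost, so $c\geq 1$ and $\sqrt i\leq 8c+1\leq 9c$.
\end{proof}

\textbf{Remark 1:} Like that of~\cite{PS}, the argument tolerates advance knowledge. The proof of Lemma~\ref{lem:on} is unchanged if each round is revealed all at once. If moreover all but the last $k$ rounds are announced at the outset, the algorithm learns from them only $u\bmod 2^{i-k}$, and the expected charge in the last $k$ rounds still exceeds $n(k-1)/8$. With $k=\lfloor\epsilon\log_2 n\rfloor$ for a fixed $\epsilon\in(0,1]$, the ratio stays $\Omega(\sqrt{\log n})$ when only the final $n^{\epsilon}$ requests are hidden.

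\textbf{Remark 2:} For arbitrary $n$ let $i=\lfloor\log_2(n\!+\!1)\rfloor$, put the $n-(2^i-1)$ extra servers at negative integers, and issue one request at each of them before round~$1$. This does not increase the offline cost, and the proof of Lemma~\ref{lem:on} uses the number of free servers but not their positions. Both lemmas then hold with $2^i-1$ in place of $n$, so $c\geq\sqrt{\lfloor\log_2(n\!+\!1)\rfloor}/9$ for every $n\geq 1$.

\end{document}
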